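\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{tikz}

\title{The $\nu$-invariant of twisted connected sums by plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crowley and Nordström that their
$\Z_{48}$-valued invariant $\nu$ of $G_2$-structures is well-defined and equals
$24$ for every twisted connected sum. A twisted connected sum bounds a plumbing
that is locally the product of a surface and a $6$-manifold. The Pontrjagin
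forms of degree $8$ of this plumbing vanish identically, and its signature is
zero. The only remaining contribution to $\nu$ is half the Pontrjagin number of
the K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the $\nu$-invariant of the $G_2$-manifolds obtained
from the twisted connected sum construction. Crowley and Nordström
\cite{nu} defined $\nu$ using a coboundary with a $Spin(7)$-structure, and such
a coboundary is hard to write down. We ask instead for a coboundary with a
connection that preserves the $G_2$-structure along the boundary. For a twisted
connected sum there is a natural choice, and its curvature term vanishes for
reasons of dimension.

\subsection{The $\nu$-invariant}

Throughout, $M$ is a closed connected $7$-manifold. We identify a
$G_2$-structure on $M$ with its $3$-form $\varphi$, and give $M$ the metric,
orientation and spin structure determined by $\varphi$. A \emph{coboundary} is a
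compact oriented $8$-manifold $W$ with $\partial W = M$. It is a
\emph{$Spin(7)$-coboundary} of $\varphi$ if it carries a $Spin(7)$-structure
whose $4$-form, contracted with the outward unit normal, gives $\varphi$.
We write $\chi$ for the Euler characteristic and $\sigma$ for the signature.

\begin{defn}[{\cite[Definition 1.2]{nu}}]
For a $Spin(7)$-coboundary $W$ of $\varphi$, set
\[ \nu(\varphi) := \chi(W) - 3\sigma(W) \in \Z_{48} . \]
\end{defn}

We prove the following two results in full. The other topics of \cite{nu},
namely the count of deformation classes, the $\xi$-invariant and the
h-principle, are not treated here.

\begin{thm}[{\cite[Theorem 1.3]{nu}}]
\label{thm:nu}
Every $G_2$-structure $\varphi$ on $M$ has a $Spin(7)$-coboundary, and
$\nu(\varphi)$ does not depend on which one is used. Homotopies and
diffeomorphisms preserve $\nu$, and $\nu(-\varphi) = -\nu(\varphi)$.
As $\varphi$ ranges over the $G_2$-structures inducing a given spin structure,
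the values of $\nu(\varphi)$ are precisely the $24$ residues with
\begin{equation}
\label{eq:parity}
\nu(\varphi) \equiv \sum_{i=0}^3 b_i(M) \mod 2 .
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{nu}}]
\label{thm:24}
The $G_2$-structure of any twisted connected sum has $\nu = 24$.
\end{thm}

\subsection{Connections and spin$^c$ coboundaries}
\label{subsec:intro_formula}

Let $W$ be any coboundary of $M$. Give it a Riemannian metric extending that of
$M$, with outward unit normal $n$. We call a metric connection $\nabla$ on $TW$
\emph{adapted} if its restriction to $TW|_M$ preserves $n$ and $\varphi$.
Torsion is allowed, so every $G_2$-connection on $TM$ extends to an adapted
connection by a partition of unity. From the Pontrjagin forms of $\nabla$ we
build the $8$-form
\[ Q(\nabla) := \tfrac18 \left( 4p_2(\nabla) - p_1(\nabla)^2 \right) . \]
Let $w_2(W,\varphi) \in H^2(W,M;\Z_2)$ be the obstruction to extending the spin
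structure of $\varphi$ over $W$. Both theorems rest on one formula.

\begin{prop}
\label{prop:formula}
If $\nabla$ is adapted and $z \in H^2(W,M;\Z)$ reduces to $w_2(W,\varphi)$, then
\begin{equation}
\label{eq:formula}
\nu(\varphi) \equiv \int_W Q(\nabla) \; - \; 3\sigma(W) \; + \;
\left\langle \tfrac14 z^2 p_1(W) - \tfrac18 z^4, \, [W,M] \right\rangle
\mod 48 .
\end{equation}
\end{prop}

A twisted connected sum bounds the plumbing $W$ of $D^2 \times Z_+$ and
$D^2 \times Z_-$, where the closed $6$-manifolds $Z_\pm$ meet in a K3 surface
$\Sigma$. We will see that $Q(\nabla) = 0$ for a locally product connection,
that $\sigma(W) = 0$, and that $z$ can be taken dual to $Z_+ + Z_-$.
Then $z^2$ is dual to $2\Sigma$, and \eqref{eq:formula} reduces to
$\pm\frac12 p_1(\Sigma) = \mp 24$.

\subsection{Earlier work}

We know of three earlier proofs of Theorem \ref{thm:24}.
Crowley and Nordström \cite[\S4]{nu} construct an explicit $Spin(7)$-bordism to
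two product $G_2$-structures, evaluate $\nu$ on both kinds of product, and find
the signature of the bordism from Wall's non-additivity formula \cite{wall}.
Crowley, Goette and Nordström \cite[Corollary 3]{analytic} use gluing formulas
for $\eta$-invariants, and thereby also compute an integer refinement of $\nu$.
Closest to our argument is that of Wallis \cite{wallis}. He defines an invariant
of $U(3)$-structures, compares it with $\nu$ by proving that
$SU(4)$-coboundaries exist, and evaluates it on an almost complex coboundary
constructed to be compatible with the twisted connected sum $G_2$-structure.

Several of our ingredients are borrowed. The plumbing is due to Crowley and
Nordström \cite[Construction 3.1]{exotic}, who determine its topology and use it
as a spin$^c$ coboundary to compute the generalised Eells--Kuiper invariant.
Expressing $\nu$ through Chern--Weil forms, with no boundary term when the
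spinor is parallel, comes from \cite[\S1]{analytic}. Our proofs of the existence
of $Spin(7)$-coboundaries and of \eqref{eq:parity} follow \cite[\S3]{nu}.
We reprove what we need from these papers.

What we add is the combination of \eqref{eq:formula} with the vanishing of
$Q(\nabla)$ on the plumbing. The complex structures on the two halves of the
plumbing disagree, because of the hyper-Kähler rotation of $\Sigma$, but one
$SU(2)$-connection on $\Sigma$ serves both halves. So there is no almost complex
or $Spin(7)$-structure to interpolate, and neither Wall's formula nor
$\eta$-invariants are needed.

\subsection*{Organisation}
Section \ref{sec:prelim} collects the classical facts that we use.
Section \ref{sec:nu} contains the proofs of Proposition \ref{prop:formula} and
Theorem \ref{thm:nu}, and Section \ref{sec:tcs} that of Theorem \ref{thm:24}.

\section{Preliminaries}
\label{sec:prelim}

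\subsection{Characteristic numbers of closed $8$-manifolds}

Let $X$ be a closed oriented $8$-manifold, and let $z \in H^2(X;\Z)$ reduce to
$w_2(X)$. We identify classes of degree $8$ with their values on $[X]$, and put
$Q(X) := \frac18(4p_2 - p_1^2)$. The signature theorem and the integrality
theorem of Atiyah and Hirzebruch \cite{ah} say that
\[ \sigma(X) = \frac{7p_2 - p_1^2}{45}, \qquad
\big\langle e^{z/2}\widehat A(TX), [X] \big\rangle =
\frac{7p_1^2 - 4p_2}{5760} - \frac{z^2p_1}{192} + \frac{z^4}{384} \in \Z . \]
Multiplying the second expression by $-48$ gives
\begin{equation}
\label{eq:closed}
Q(X) - 3\sigma(X) + \tfrac14 z^2p_1 - \tfrac18 z^4 \in 48\Z .
\end{equation}

Suppose now that $X = W \cup_M (-W')$ for two coboundaries of $M$, with adapted
connections $\nabla$ and $\nabla'$ that agree on $TM$. Then
\begin{equation}
\label{eq:add}
\sigma(X) = \sigma(W) - \sigma(W'), \qquad
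Q(X) = \int_W Q(\nabla) - \int_{W'} Q(\nabla') .
\end{equation}
The first equation is Novikov additivity \cite[Proposition 7.1]{as}. For the
second, the Chern--Weil transgression formula and Stokes' theorem show that each
integral depends only on the restriction of the connection to $M$. We may
therefore take both connections to be pulled back from $M$ on collars, and then
they glue to a connection on $TX$.

\subsection{Spinors and Euler forms}
\label{subsec:spinors}

The subgroup $Spin(7) \subset SO(8)$ lifts to the stabiliser in $Spin(8)$ of a
unit vector in the positive half-spin representation. This representation has
real rank $8$, and $Spin(8)$ is transitive on its unit sphere
\cite[\S IV.10]{lm}. Thus a $Spin(7)$-structure determines a metric, a spin
structure and a unit section of the positive spinor bundle $S^+$, and conversely
these data determine a $Spin(7)$-structure.

If the vector representation has weights $\pm x_1, \dots, \pm x_4$, then the
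positive half-spin representation has weights
$\frac12(\pm x_1 \pm x_2 \pm x_3 \pm x_4)$ with an even number of minus signs.
The product of the four in which $x_1$ has a plus sign is
\[ \tfrac1{16}\Big( \big(\textstyle\sum_i x_i^2\big)^2
- 4\sum_{i<j} x_i^2x_j^2 + 8x_1x_2x_3x_4 \Big) . \]
Orient $S^+$ so that this polynomial gives its Euler class. For any metric
connection $\nabla$ on a spin $8$-manifold $W$, the Euler forms then satisfy
(compare Gray and Green \cite{gg})
\begin{equation}
\label{eq:euler}
Q(\nabla) = e(TW,\nabla) - 2e(S^+,\nabla) .
\end{equation}

We integrate this using the Gauss--Bonnet--Chern theorem in the following form
\cite{chern}, \cite[\S7]{mq}. Let $E$ be an oriented Euclidean bundle of rank $8$
with a metric connection over a compact oriented $8$-manifold $W$, and let $s$
be a parallel unit section of $E|_{\partial W}$. Then the integral of the Euler
form is the signed number of zeros of a generic extension of $s$. (The usual
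boundary integral is absent because each of its terms contains a factor
$\nabla s$.) For connected $W$, this number is the only obstruction to extending
$s$ as a unit section.

\section{The $\nu$-invariant}
\label{sec:nu}

\subsection{$Spin(7)$-coboundaries}

Let $W$ be a \emph{spin coboundary} of $\varphi$, that is, a coboundary with a
spin structure extending that of $\varphi$. The inclusion
$G_2 \subset Spin(7)$ gives $TW|_M$ a $Spin(7)$-structure, with $4$-form
$n^\flat \wedge \varphi + *\varphi$, and hence a unit section $s$ of $S^+|_M$.
Let $k(W)$ be the signed number of zeros of a generic extension of $s$.
An adapted connection makes both $n$ and $s$ parallel along $M$, so
\eqref{eq:euler} and the Poincaré--Hopf theorem give
\begin{equation}
\label{eq:zeros}
\int_W Q(\nabla) = \chi(W) - 2k(W) .
\end{equation}
For a $Spin(7)$-coboundary we have $k(W) = 0$.

\begin{lem}
\label{lem:exist}
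Every $G_2$-structure $\varphi$ on $M$ has a $Spin(7)$-coboundary.
\end{lem}

\begin{proof}
Since $\Omega_7^{Spin} = 0$ \cite{milnor}, there is a connected spin
coboundary $W$. Taking its connected sum with $S^4 \times S^4$ or
$S^3 \times S^5$ changes $\chi(W)$ by $2$ or $-2$. By \eqref{eq:add} it does not
change $\int_W Q(\nabla)$, because these products and the double of $W$ are all
null-bordant. By \eqref{eq:zeros} we can therefore arrange that $k(W) = 0$.
Then $s$ extends to a unit spinor on $W$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:formula}}

Let $W'$ be any $Spin(7)$-coboundary of $\varphi$, with an adapted connection
$\nabla'$ that agrees with $\nabla$ on $TM$. Put $X = W \cup_M (-W')$.
The image of $z$ under
\[ H^2(W,M) \cong H^2(X,W') \to H^2(X) \]
reduces to $w_2(X)$, because $w_2(W,\varphi)$ is the obstruction to extending
the spin structure of $-W'$ over $X$. The numbers $z^2p_1$ and $z^4$ are the
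same on $[X]$ as on $[W,M]$, and $\int_{W'} Q(\nabla') = \chi(W')$ by
\eqref{eq:zeros}. Hence \eqref{eq:closed} and \eqref{eq:add} say that the right
hand side of \eqref{eq:formula} is congruent to $\chi(W') - 3\sigma(W')$ modulo
$48$. In particular, taking for $W$ a fixed spin coboundary with $z = 0$ shows
that this residue is independent of $W'$. \qed

\subsection{The proof of Theorem \ref{thm:nu}}

We have just shown that $\nu$ is well-defined, and its invariance under
diffeomorphisms is clear. A homotopy $\varphi_t$, which we may take to be smooth,
defines a $Spin(7)$-structure $dt \wedge \varphi_t + *_t\varphi_t$ on
$[0,1] \times M$. Attaching this as a collar, and smoothing the structure along
the join, turns a $Spin(7)$-coboundary of $\varphi_0$ into a diffeomorphic one
of $\varphi_1$. So $\nu$ is invariant under homotopy.

The $G_2$-frames of $-\varphi$ are the negatives of those of $\varphi$. So if
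$W$ is a spin coboundary of $\varphi$, then $-W$ is one of $-\varphi$, with the
same adapted connections. Now \eqref{eq:formula} with $z = 0$ gives
$\nu(-\varphi) = -\nu(\varphi)$.

For the parity, use rational coefficients and let $H$ be the image of
$H^4(W,M)$ in $H^4(W)$. The intersection form is non-degenerate on $H$, so
$\dim H \equiv \sigma(W) \bmod 2$. The dimensions in the exact sequence
\[ 0 \to H^0(W,M) \to H^0(W) \to H^0(M) \to \cdots \to H^3(M) \to H^4(W,M)
\to H \to 0 \]
have even sum. Since $b_i(W,M) = b_{8-i}(W)$, this says that
$\chi(W) + \sum_{i=0}^3 b_i(M) + \sigma(W)$ is even, which is \eqref{eq:parity}.

Finally, let $W$ be any connected compact spin manifold bounded by the given
spin manifold $M$. It has the homotopy type of a complex of dimension at most
$7$, so $S^+$ has a unit section. Thus $W$ is a $Spin(7)$-coboundary of some
$G_2$-structure inducing the given spin structure. Replacing $W$ by
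$W \sharp (S^4 \times S^4)$ adds $2$ to $\chi - 3\sigma$, so all $24$ values
occur. \qed

\section{$\nu$ of twisted connected sums}
\label{sec:tcs}

\subsection{The construction}

We use the same description of twisted connected sums as \cite[\S4.3]{nu}.
Let $V_\pm$ be compact connected $6$-manifolds with $SU(3)$-structures
$(\omega_\pm, \Omega_\pm)$ and boundaries $S^1 \times \Sigma_\pm$. Here
$\Sigma_\pm$ is a K3 surface with an $SU(2)$-structure
$(\omega^I_\pm, \omega^J_\pm, \omega^K_\pm)$, and on a collar
\[ \omega_\pm = dt_\pm \wedge du_\pm + \omega^I_\pm, \qquad
\Omega_\pm = (du_\pm - i\,dt_\pm) \wedge (\omega^J_\pm + i\omega^K_\pm), \]
where $t_\pm$ and $u_\pm$ are the collar and circle coordinates. The product of
$V_\pm$ with a further circle, with coordinate $v_\pm$, carries the
$G_2$-structure $\varphi_\pm = dv_\pm \wedge \omega_\pm + \re \Omega_\pm$.

The two K3 surfaces are identified with a single surface $\Sigma$ in such a way
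that
\begin{equation}
\label{eq:rotation}
(\omega^I_-, \omega^J_-, \omega^K_-) = (\omega^J_+, \omega^I_+, -\omega^K_+) .
\end{equation}
If we set $u = u_+ = v_-$, $v = v_+ = u_-$ and $dt = dt_+ = -dt_-$, then on the
collars both $\varphi_+$ and $\varphi_-$ equal
\begin{equation}
\label{eq:neck}
dv \wedge dt \wedge du + dv \wedge \omega^I_+ + du \wedge \omega^J_+
+ dt \wedge \omega^K_+ .
\end{equation}
They therefore define a $G_2$-structure $\varphi$ on
\begin{equation}
\label{eq:tcs}
M = (S^1_v \times V_+) \; \cup \; (I \times S^1_v \times S^1_u \times \Sigma)
\; \cup \; (S^1_u \times V_-) ,
\end{equation}
given by \eqref{eq:neck} on the middle piece, the \emph{neck}. Up to homotopy
and diffeomorphism, the length of the interval $I$ is immaterial.
The torsion-free structures of Kovalev \cite{kovalev} and of Corti, Haskins,
Nordström and Pacini \cite{chnp} are small perturbations of structures of this
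form, and so are homotopic to them. It thus suffices to compute $\nu(\varphi)$.

\subsection{The plumbing}

Let $C_v$ be a plane with polar coordinates $x \geq 0$ and $v \in S^1_v$, and
with a metric equal to $dx^2 + dv^2$ for $x \geq 1$. Let $D_v \subset C_v$ be
the disc $x \leq 2$. Define $D_u \subset C_u$ in the same way, with polar
coordinates $(y,u)$.

Let $R$ be the region $\{ (x,y) \in [0,3]^2 : \min(x,y) \leq 2 \}$, with its
corner at $(2,2)$ rounded off within distance $\frac12$ of that point. Part of
its boundary is a smooth arc $\gamma$ from $(2,3)$ to $(3,2)$. Alter the
Euclidean metric near the rounded corner to get a metric $g_R$ in which $\gamma$
is a geodesic. Let
\[ B := \{ (x,y) \in R \} \subset C_v \times C_u , \]
with the metric $g_R + dv^2 + du^2$ where $x, y > 1$, and the product metric of
$C_v \times C_u$ elsewhere. Note that $B$ is locally a Riemannian product of two
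surfaces.

The faces $y = 3$ and $x = 3$ of $B \times \Sigma$ are
$D_v \times \partial V_+$ and $D_u \times \partial V_-$. Gluing along them gives
a smooth Riemannian manifold
\[ W := (D_v \times V_+) \; \cup \; (B \times \Sigma) \; \cup \;
(D_u \times V_-) , \]
shown in Figure \ref{fig}. Its boundary is \eqref{eq:tcs}, with $I = \gamma$.
It is orientable, being a chain of three orientable pieces glued along connected
faces, and we orient it as a coboundary of $M$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (0,0) -- (3,0) -- (3,2) -- (2.3,2) arc (270:180:0.3)
  -- (2,3) -- (0,3) -- cycle;
\draw[very thick] (5.5,2) -- (2.3,2) arc (270:180:0.3) -- (2,4.5);
\draw (5.5,0) -- (0,0) -- (0,4.5);
\draw[dashed] (3,0) -- (3,2);
\draw[dashed] (0,3) -- (2,3);
\fill (0,0) circle (2pt) node[below left] {$\Sigma$};
\node at (1.2,1.2) {$B \times \Sigma$};
\node at (1,3.8) {$D_v \times V_+$};
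\node at (4.3,1) {$D_u \times V_-$};
\node at (2.4,2.4) {$\gamma$};
\node[above] at (4.3,2) {$M$};
\node[left] at (0,2.3) {$Z_+$};
\node[below] at (2.8,0) {$Z_-$};
\end{tikzpicture}
\caption{The coboundary $W$. The shaded region is $R$.}
\label{fig}
\end{figure}

\begin{lem}
\label{lem:Q}
$W$ has an adapted connection $\nabla$ with $Q(\nabla) = 0$.
\end{lem}

\begin{proof}
Choose a connection $\nabla^\Sigma$ on $T\Sigma$ that preserves one of the
triples in \eqref{eq:rotation}, and hence both. Its product with the flat
connection preserves $(\omega_\pm, \Omega_\pm)$ near $\partial V_\pm$, and so
extends to an $SU(3)$-connection $\nabla^\pm$ on $V_\pm$. On the three pieces of
$W$, take the products of the Levi-Civita connections of $D_v$, $B$ and $D_u$
with $\nabla^+$, $\nabla^\Sigma$ and $\nabla^-$ respectively. These agree near
the faces, and define a metric connection $\nabla$.

Along $S^1_v \times V_+$, the normal $n = \partial_x$ and the forms $dv$,
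$\omega_+$ and $\Omega_+$ are parallel, and similarly along $S^1_u \times V_-$.
Along the neck, $n$ and $dt$ are parallel because $\gamma$ is a geodesic, and
the other forms in \eqref{eq:neck} are parallel by construction. Thus $\nabla$
is adapted.

Near any point of $W$, the connection $\nabla$ is the product of connections on
a surface and on a $6$-manifold. The total Pontrjagin form is multiplicative,
and equals $1$ on a surface. So $Q(\nabla)$ is locally the pull-back of an
$8$-form on a $6$-manifold, and vanishes.
\end{proof}

\subsection{The proof of Theorem \ref{thm:24}}

The loci $x = 0$ and $y = 0$ in $W$ are closed connected $6$-manifolds
$Z_\pm \cong V_\pm \cup (D^2 \times \Sigma)$, which we orient arbitrarily. They
have trivial normal bundles and meet transversely in $\Sigma$. Apart from the
rounding of the corner, $W$ is the union of $D_v \times Z_+$ and
$D_u \times Z_-$, which overlap in $D_v \times D_u \times \Sigma$.
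Since $\Sigma$ has no homology in odd degrees, the Mayer--Vietoris sequence
shows that
\begin{equation}
\label{eq:mv}
H_j(Z_+) \oplus H_j(Z_-) \to H_j(W) \quad \text{is onto for even } j ,
\end{equation}
with any coefficients. Let $z_\pm \in H^2(W,M;\Z)$ be Poincaré dual to $Z_\pm$.

\begin{lem}
\label{lem:top}
$\sigma(W) = 0$, and $z := z_+ + z_-$ reduces to $w_2(W,\varphi)$.
\end{lem}

\begin{proof}
Each $Z_\pm$ can be pushed off itself, so the image of $H_4(Z_\pm;\R)$ is
isotropic for the intersection form of $W$. By \eqref{eq:mv} the two images span
$H_4(W;\R)$. After dividing out the radical, one of them is therefore an
isotropic subspace of at least half the dimension, and so $\sigma(W) = 0$.

By \eqref{eq:mv} with $j = 6$, we can write
$w_2(W,\varphi) = a_+z_+ + a_-z_-$ with $a_\pm \in \Z_2$. For a point
$q \in V_+$, the disc $D_v \times \{q\}$ meets $Z_+$ once, transversely, and
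misses $Z_-$. Hence $a_+$ is the obstruction to extending the spin structure of
$\varphi$ over this disc. Let $(e_1, \dots, e_6)$ be an $SU(3)$-frame at $q$.
Then $(\partial_v, e_1, \dots, e_6)$ is a loop of $G_2$-frames along
$S^1_v \times \{q\}$, so it lifts to a closed loop in the spin structure of
$\varphi$. But relative to a framing of $TW$ over the disc, the frame
$(\partial_x, \partial_v, e_1, \dots, e_6)$ makes one full turn in a plane, and
this generates $\pi_1 SO(8)$. Thus $a_+ = 1$, and in the same way $a_- = 1$.
\end{proof}

As the normal bundles of $Z_\pm$ are trivial, $z_\pm^2 = 0$. Hence $z^4 = 0$,
and $z^2 = 2z_+z_-$ is dual to $\pm 2[\Sigma]$. The normal bundle of $\Sigma$
in $W$ is trivial too, so
$\langle p_1(W), [\Sigma] \rangle = 3\sigma(\Sigma) = -48$.
Proposition \ref{prop:formula} and Lemmas \ref{lem:Q} and \ref{lem:top} now give
\[ \nu(\varphi) \equiv \tfrac14 \langle z^2p_1(W), [W,M] \rangle
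= \mp 24 \equiv 24 \mod 48 , \]
which proves Theorem \ref{thm:24}. \qed

\begin{rmk}
For a complex bundle of rank $4$ and $z = c_1$, the class
$Q + \frac14 z^2p_1 - \frac18 z^4$ equals $c_4 - c_1c_3$. This accounts for the
expression $\chi - 3\sigma - \int c_1c_3$ used by Wallis \cite{wallis}. In the
form \eqref{eq:formula} it makes sense without an almost complex structure.
\end{rmk}

\end{document}
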